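\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\CN}{\mathsf{C}_\N}
\newcommand{\TCN}{\mathsf{TC}_\N}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Short proofs of the separations for two indivisibility problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{indivisibility, Weihrauch reducibility, Ramsey theory, Baire category}

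\begin{abstract}
The indivisibility problem of a structure asks for a monochromatic copy of that
structure under a given finite coloring. Gill showed that the problem for the
rational order does not uniformly solve closed choice on $\N$, and that the
problem for the equivalence relation with infinitely many infinite classes lies
strictly between $\SRT^2$ and $\RT^2$ in the Weihrauch degrees. We give short,
self-contained proofs of these theorems, and of his theorem that no pointwise
c.e.\ traceable problem solves the problem for the rationals. In the two main
nonreductions, the original construction in stages is replaced by a single
diagonalization against a smallest set of colors that suffices on a large set
of instances.
\end{abstract}

\maketitle

\section{Introduction}

Many of the theorems studied in reverse mathematics can be read as
\emph{problems}: the hypothesis describes a set of instances, and the conclusion
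describes the solutions to each instance. Weihrauch reducibility asks whether
one use of one problem, with a uniform computation before and after it, solves
another. It often distinguishes principles that hold in exactly the same
$\omega$-models. Gill \cite{Gill} applied it to the following family of
Ramsey-theoretic problems.

\begin{defi}
A countable structure $\calS$ is \emph{indivisible} if each coloring of its
elements with finitely many colors is constant on some substructure isomorphic
to $\calS$. An instance of the problem $\Ind\calS_k$ is a presentation of
$\calS$ with a $k$-coloring, and a solution is the characteristic function of
such a substructure. In $\Ind\calS$ the number $k$ is supplied with the
instance. In $\Ind\calS_\N$ the coloring has finite range, but no bound is
supplied.
\end{defi}

Two structures are treated in \cite{Gill}: the linear order $\Q$, and the
equivalence relation $\E$ with infinitely many classes, all of them infinite.
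We reprove all three main theorems of that paper, with their statements
unchanged.
\begin{itemize}
\item $\CN\not\leq_\W\Ind\Q$ (Theorem~\ref{thm:cn}).
\item $\Ind\Q_2\not\leq_\W P$ whenever $P$ is pointwise c.e.\ traceable
  (Theorem~\ref{thm:pcet}).
\item $\SRT^2_k\leq_\W\Ind\E_k\leq_\W\RT^2_k$ for all $k\geq2$, whereas
  $\RT^2_2\not\leq_\rmc\Ind\E_\N$ and $\Ind\E_2\not\leq_\W\SRT^2_\N$
  (Theorem~\ref{thm:eq}).
\end{itemize}

The proofs that $\CN\not\leq_\W\Ind\Q$ and $\Ind\E_2\not\leq_\W\SRT^2_\N$ follow
one plan. Given a supposed reduction, take a smallest set $S$ of colors that
accounts for all relevant solutions on some large set of instances. Diagonalize
once. This removes a color from $S$ and leaves a set of instances that is still
large, which is a contradiction. The individual diagonalizations are Gill's,
and minimizing a set of colors is familiar from the usual proof that $\Q$ is
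indivisible. The main new step is to take ``large'' to mean \emph{somewhere
dense} in the argument for $\Q$. This makes the tree of intervals in the
original proof unnecessary. None of our proofs needs the theory of fractals or
of compositional products.

Sections~\ref{sec:defs} and~\ref{sec:ucc} fix definitions and presentations.
The rationals are treated in Section~\ref{sec:rats} and the equivalence relation
in Section~\ref{sec:eq}. Section~\ref{sec:more} records what the method does not
give.

\section{Preliminaries}\label{sec:defs}

See \cite{BGP} for background. We identify $k$ with $\{0,\dots,k-1\}$. For a
string or partial function $\sigma$, we write $[\sigma]$ for the set of its
total extensions.

\begin{defi}
Let $P$ and $Q$ be problems. We write $P\leq_\W Q$ if there are Turing
functionals $\Delta,\Psi$ such that, for each $P$-instance $p$, $\Delta^p$ is a
$Q$-instance and $\Psi^{p\oplus H}$ solves $p$ whenever $H$ solves $\Delta^p$.
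We write $P\leq_\rmc Q$ if each $P$-instance $p$ computes a $Q$-instance such
that $p\oplus H$ computes a solution to $p$ for each solution $H$ of that
instance.
\end{defi}

The benchmark problems are these.
\begin{itemize}
\item $\CN$ takes a nonsurjective $p\in\N^\N$ and returns any $n\notin\ran p$.
  (Allowing pauses in the enumeration $p$ does not change its degree.) The
  problem $\TCN$ also accepts surjective $p$, and may then return any number.
\item $\RT^2_k$ takes a coloring $d\colon[\N]^2\to k$ and returns an infinite
  set $H$ that is \emph{homogeneous}, meaning that $d$ is constant on $[H]^2$.
\item $\SRT^2_k$ is the restriction of $\RT^2_k$ to \emph{stable} colorings,
  those for which every $n$ has a \emph{limit color} $\lim_m d\{n,m\}$. The
  problem $\SRT^2_\N$ accepts all stable colorings with finite range.
\end{itemize}

A set is \emph{somewhere dense} if it is dense in some nonempty open set. If a
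finite union is somewhere dense, then so is one of its terms. This is all the
topology that Theorem~\ref{thm:cn} needs. Elsewhere we use the Baire category
theorem, a standard separation tool in this subject (see \cite{BG}), in the
following form.

\begin{lem}\label{lem:baire}
Given countably many closed subsets of a nonempty complete metric space, there
is a point that lies in the interior of each of these sets that contains it.
\end{lem}
\begin{proof}
The boundary of a closed set is nowhere dense. Take a point outside all the
boundaries.
\end{proof}

We also use a theorem of Jockusch \cite[\S3]{Joc}, whose proof we recall for
completeness.

\begin{lem}[Jockusch]\label{lem:joc}
Some computable $d\colon[\N]^2\to2$ has no infinite $\Delta^0_2$ homogeneous
set.
\end{lem}
\begin{proof}
By the limit lemma, there are uniformly computable finite sets
$A_{e,s}\subseteq s$ such that every $\Delta^0_2$ set is $\lim_sA_{e,s}$ for some
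$e$. Fix $s$. For each $e<s$ in turn with $|A_{e,s}|\geq2e+2$, take the two least
elements $x<x'$ of $A_{e,s}$ not yet taken for this $s$, and put $d\{x,s\}=0$
and $d\{x',s\}=1$. Put $d\{x,s\}=0$ for the remaining $x<s$. If
$H=\lim_sA_{e,s}$ is infinite, then for large $s\in H$ the two numbers taken for
$e$ are among the first $2e+2$ elements of $H$. So $H$ is not homogeneous.
\end{proof}

\section{Uniform computable categoricity}\label{sec:ucc}

Fix a computable presentation of $\Q$. Present $\E$ on $E=\N\times\N$, with the
\emph{columns} $\{x\}\times\N$ as its classes. Any other presentation uniformly
computes an isomorphism to the fixed one: use back-and-forth for $\Q$, and for
$\E$ number the classes, and the members of each class, in order of appearance.
Colorings and solutions can be carried along this isomorphism. So, as in
\cite[\S3]{Gill}, for both $\leq_\W$ and $\leq_\rmc$ we may assume that all
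instances color the fixed presentations.

A solution to a coloring of $E$ is then a monochromatic set that meets
infinitely many columns, each in an infinite set. A solution to a coloring of
$\Q$ is a monochromatic set of the order type $\eta$ of $\Q$. \emph{Intervals}
of $\Q$ will be nonempty and open, with endpoints in $\Q\cup\{\pm\infty\}$. We
need three elementary facts.
\begin{itemize}
\item Every interval contains a solution. Indeed, in a subinterval using as few
  colors as possible, each color that occurs is dense.
\item Deleting finitely many points from an order of type $\eta$ leaves an order
  of type $\eta$.
\item $\eta+1+\eta=\eta$.
\end{itemize}

\section{The rational numbers}\label{sec:rats}

\subsection{Prior related work}

Gill's proof that $\CN\not\leq_\W\Ind\Q$ \cite[\S4]{Gill} builds a tree of nested
intervals with one level for each color. At each level it extends the instance
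so as to maximize the number of intervals in which the return functional
converges. Pauly \cite{Pau} obtained the theorem independently, in the setting
of the tree pigeonhole principle $\TT^1_k$ studied by Dzhafarov, Solomon and
Valenti \cite{DSV}. He determines exactly which problems with finite codomain
reduce to $\TT^1_k$. This yields the sharper statement
$\mathsf{C}_{k+1}\not\leq_\W\TT^1_k$, where $\mathsf{C}_{k+1}$ is closed choice
on $k+1$ points. The proof below needs no such classification.

Gill proves Theorem~\ref{thm:pcet} by finite injury, using an idea that he
traces to Frittaion and Patey \cite{FP}: diagonalize against different
candidate solutions in disjoint intervals. We keep that idea and remove the
injury. A proof for $\TT^1_2$ by way of guessability and closed fractals is
given in \cite{Pau}.

\subsection{The Weihrauch degree of \texorpdfstring{$\Ind\Q$}{Ind Q}}

\begin{thm}\label{thm:cn}
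$\CN\not\leq_\W\Ind\Q$.
\end{thm}

Informally, suppose that the return functional answers $n$ after seeing a finite
red set $F$, and that we then enumerate $n$. One of the gaps left by $F$ must now
contain no red solution. The difficulty is that this gap depends on how the
instance continues. But there are only finitely many gaps, so one of them works
for a somewhere dense set of instances.

\begin{proof}
Suppose that $\Delta,\Psi$ form a reduction. The domain $D$ of $\CN$ is dense in
$\N^\N$. For $p\in D$, let $c_p$ be the coloring of $\Q$ produced by $\Delta$.
For an interval $I$ and a finite set $S$ of colors, put
\[
X(I,S)=\{p\in D:\text{every solution $H\subseteq I$ to $c_p$ has its color in
$S$}\}.
\]
Since $\Delta$ announces a number $k$ of colors after reading a finite string,
some $X(\Q,k)$ is somewhere dense. Choose $I$ and $S$, with $|S|$ least, such that
$X(I,S)$ is somewhere dense, say dense in $[\sigma]$.

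Take $p\in X(I,S)\cap[\sigma]$ and a solution $H\subseteq I$ to $c_p$. Its color
$i$ lies in $S$. The computation $\Psi^{p\oplus H}$ outputs a number $n$ after
querying $H$ on a finite set $U\subseteq\Q$. Let $F=H\cap U$. Take $\tau$ with
$\sigma\subseteq\tau\subset p$ that covers the queries to $p$ made in this
computation and in computing $c_p$ on $F$. The points of $F$ cut $I$ into
intervals $J_0,\dots,J_m$. We claim that
\begin{equation}\label{eq:cover}
X(I,S)\cap[\tau^\frown n]\ \subseteq\ \bigcup_{l\leq m}X(J_l,S\setminus\{i\}).
\end{equation}
Suppose that $q$ belongs to the left side but not to the right. Then each $J_l$
contains a solution $K_l$ to $c_q$ of color $i$. The set
\[
K=F\cup\bigcup_{l\leq m}(K_l\setminus U)
\]
has $c_q$-color $i$ and order type $\eta+1+\eta+\dots+1+\eta=\eta$, so it is a
solution to $c_q$. Since $K\cap U=F$ and $\tau\subset q$, the computation
$\Psi^{q\oplus K}$ outputs $n$. But $n\in\ran q$. This proves \eqref{eq:cover}.

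The left side of \eqref{eq:cover} is dense in $[\tau^\frown n]$. Hence some
$X(J_l,S\setminus\{i\})$ is somewhere dense, contrary to the minimality of $|S|$.
\end{proof}

The following consequence, which Gill derives from an absorption theorem of
Le~Roux and Pauly \cite{LRP}, comes from the same proof.

\begin{cor}
$\TCN\not\leq_\W\Ind\Q_\N$.
\end{cor}
\begin{proof}
A reduction would solve $\CN$ on $D$, and would define $c_p$ for all
$p\in\N^\N$. The closed sets $\{p:\ran c_p\subseteq k\}$ cover $\N^\N$, so one
has nonempty interior by Lemma~\ref{lem:baire}. Thus some $X(\Q,k)$ is somewhere
dense. This was the only use of the announced bound in the proof above.
\end{proof}

\begin{rem}
The proof also gives the tree version of Theorem~\ref{thm:cn}, which is due to
Pauly \cite{Pau}. Here the instances color $2^{<\N}$, and the solutions are the
monochromatic subsets isomorphic to $2^{<\N}$ under the prefix order. Replace
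intervals by cones $\{w:w\supseteq v\}$, each of which contains a solution. Let
$F$ consist of the first $r\geq1$ levels of $H$, with $r$ so large that
$H\cap U\subseteq F$. Let the $J_l$ be the cones above $v^\frown0$ and
$v^\frown1$ for the maximal elements $v$ of $F$. In place of $K_l\setminus U$,
use the part of $K_l$ above one of its nodes that is longer than every string in
$U$. Then $K$ is a solution with $K\cap U=H\cap U$, and the rest is unchanged.
\end{rem}

We turn to the second theorem. Let $(\Phi_j)$ list the Turing functionals.

\begin{defi}[\cite{Gill}]
A problem $P$ is \emph{pointwise c.e.\ traceable} if, uniformly in an instance
$p$, one can enumerate a finite set $W(p)\subseteq\N$ such that $\Phi_j^p$ solves
$p$ for some $j\in W(p)$.
\end{defi}

\begin{thm}\label{thm:pcet}
If $P$ is pointwise c.e.\ traceable, then $\Ind\Q_2\not\leq_\W P$.
\end{thm}

To find disjoint intervals we use a discrete form of the moving-knife procedure
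of Dubins and Spanier \cite{DS}.

\begin{lem}\label{lem:knife}
If finite sets $B_1,\dots,B_r\subseteq\Q$ each have more than $r$ elements, then
there are $a_j<b_j$ in $B_j$ such that the intervals $(a_j,b_j)$ are pairwise
disjoint.
\end{lem}
\begin{proof}
Choose a set whose second smallest element $b$ is least, and assign it the
interval from its smallest element to $b$. Each of the other $r-1$ sets has more
than $r-1$ elements in $[b,\infty)$. Apply induction to these parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcet}]
Suppose that $\Delta,\Psi$ form a reduction. For $c\in2^\Q$, let $A_j(c)$ be the
set of rationals on which $\Psi$ halts with output $1$, given the possibly
partial oracle $c\oplus\Phi_j^{\Delta^c}$. For every $c$, some $A_j(c)$ with
$j\in W(\Delta^c)$ is a solution to $c$. The conditions $x\in A_j(c)$ and
$j\in W(\Delta^c)$ are open in $c$, so the sets
\[
\{c:W(\Delta^c)\subseteq m\}\quad\text{and}\quad\{c:|A_j(c)|\leq m\}
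\qquad(j,m\in\N)
\]
are closed. Take $c$ as in Lemma~\ref{lem:baire} for these sets, and fix $m$ with
$W(\Delta^c)\subseteq m$. Let $L=\{j<m:|A_j(c)|>m\}$. For each $j\in L$, choose
$B_j\subseteq A_j(c)$ of size $m+1$. There is a finite $\sigma\subset c$, defined
on every $B_j$, such that all $d\in[\sigma]$ satisfy
\[
W(\Delta^d)\subseteq m,\qquad B_j\subseteq A_j(d)\ \ (j\in L),\qquad
|A_j(d)|\leq m\ \ (j\in m\setminus L).
\]
Apply Lemma~\ref{lem:knife} to the $B_j$. Extend $\sigma$ to a coloring $d$ that
gives color $1-c(a_j)$ to every point of $(a_j,b_j)$ outside $\dom\sigma$. For
$j\in L$, the set $A_j(d)$ contains $a_j$ and $b_j$, and only finitely many
points between them have the color of $a_j$. For the other $j<m$, it is finite.
So no $A_j(d)$ with $j\in W(\Delta^d)$ is a solution to $d$, a contradiction.
\end{proof}

\section{The countable equivalence relation}\label{sec:eq}

Gill \cite[\S5]{Gill} credits the proof of the next theorem to joint work with
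Westrick.

\begin{thm}\label{thm:eq}
For every $k\geq2$ we have $\SRT^2_k\leq_\W\Ind\E_k\leq_\W\RT^2_k$. Moreover,
$\RT^2_2\not\leq_\rmc\Ind\E_\N$ and $\Ind\E_2\not\leq_\W\SRT^2_\N$. In
particular, both reductions are strict.
\end{thm}

The last sentence follows from the others, since each of these problems can only
become stronger when more colors are allowed. We prove the four assertions
separately. The first two proofs are those of \cite{Gill}; see also Corduan and
Dorais \cite{CD} for a closely related principle in reverse mathematics. The
third condenses Gill's argument. The real simplification is in the fourth.

\begin{lem}
$\Ind\E_k\leq_\W\RT^2_k$.
\end{lem}
\begin{proof}
Given $c\colon E\to k$, put $d\{x,y\}=c(x,y)$ for $x<y$. If $H$ is infinite and
homogeneous for $d$, then $\{(x,y)\in H\times H:x<y\}$ is a solution to $c$.
\end{proof}

\begin{lem}
$\SRT^2_k\leq_\W\Ind\E_k$.
\end{lem}
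\begin{proof}
Given a stable $d$, put $c(x,y)=d\{x,y\}$ if $x<y$, and $c(x,y)=0$ otherwise.
From $c$ and a solution to it, we can find the color $i$ of the solution and
enumerate the infinite set $A$ of indices of the columns that it meets. Each
$x\in A$ has limit color $i$. So, having chosen $x_0<\dots<x_{r-1}$ in $A$, we
can search for a larger $x_r\in A$ with $d\{x_j,x_r\}=i$ for all $j<r$. This
uniformly computes an infinite homogeneous set.
\end{proof}

\begin{lem}
$\RT^2_2\not\leq_\rmc\Ind\E_\N$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:joc}, it suffices to find a $\Delta^0_2$ solution to each
computable coloring $c$ of $E$ with finite range. For a finite set $S$ of colors,
let $A_S$ be the $\Sigma^0_2$ set of all $x$ such that $c(x,y)\in S$ for all but
finitely many $y$. Choose $S$ of least size with $A_S$ infinite. As
$A_\emptyset$ is empty, we can pick $i\in S$. Then $A_{S\setminus\{i\}}$ is
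finite, so $A_S\setminus A_{S\setminus\{i\}}$ is an infinite $\Sigma^0_2$ set and
has an infinite $\Delta^0_2$ subset $A$. Every column with index in $A$ has
infinitely many points of color $i$. Hence $\{(x,y):x\in A,\ c(x,y)=i\}$ is a
$\Delta^0_2$ solution.
\end{proof}

For the last lemma we diagonalize as Gill does, by making one column eventually
constant. This device comes from Cohen forcing with locks, used by Dzhafarov
\cite{Dzh} to show that the cohesive principle is not Weihrauch reducible to
stable Ramsey's theorem; see also \cite{CDHP}. Minimizing the set of colors means
that we only have to lock a column once.

\begin{lem}
$\Ind\E_2\not\leq_\W\SRT^2_\N$.
\end{lem}
\begin{proof}
Suppose that $\Delta,\Psi$ form a reduction. Let $\pi$ range over the partial
$2$-colorings of $E$ whose domains, possibly infinite, meet only finitely many
columns. For a finite set $S$, call $(\pi,S)$ \emph{good} if, for all
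$c\in[\pi]$, every infinite homogeneous set for $\Delta^c$ has its color in $S$.
The closed sets $\{c:\ran\Delta^c\subseteq k\}$ cover $2^E$, so by
Lemma~\ref{lem:baire} there is a good pair. Choose one with $|S|$ least.

Take $c$ as in Lemma~\ref{lem:baire} for the compact space $[\pi]$ and its closed
subsets
\[
C(n,t,j)=\{d\in[\pi]:\Delta^d\{n,m\}=j\text{ for all }m\geq t\}
\qquad(n<t,\ j\in\N).
\]
Let $H$ be an infinite homogeneous set for $\Delta^c$, of color $i\in S$. The
solution $\Psi^{c\oplus H}$ contains a point $(x,y)$ whose column is disjoint
from $\dom\pi$. Suppose that the computation accepting $(x,y)$ queries $H$ only
below $u$, and let $F=\{n\in H:n<u\}$. By stability, each $n\in F$ has limit
color $i$. So there is $t\geq u$ with $c\in C(n,t,i)$ for all $n\in F$. By the
choice of $c$ and the continuity of $\Delta$, there is a finite
$\sigma\subset c$ such that
\begin{enumerate}
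\item $\dom\sigma$ contains $(x,y)$ and all queries to $c$ in the computation
  accepting $(x,y)$;
\item if $d\in[\pi\cup\sigma]$, then $\Delta^d$ has color $i$ on $[F]^2$, and
  $d\in C(n,t,i)$ for all $n\in F$.
\end{enumerate}
Extend $\pi\cup\sigma$ to $\pi'$ by giving color $1-c(x,y)$ to the rest of
column $x$.

Let $d\in[\pi']$, and suppose that $\Delta^d$ has an infinite homogeneous set $G$
of color $i$. By (2), the set $K=F\cup\{m\in G:m\geq t\}$ is also homogeneous. It
agrees with $H$ below $u$, so by (1) the solution $\Psi^{d\oplus K}$ contains
$(x,y)$. This is impossible, because the color $d(x,y)$ occurs only finitely
often in column $x$. Therefore $(\pi',S\setminus\{i\})$ is good, contrary to the
minimality of $|S|$.
\end{proof}

\section{Further directions}\label{sec:more}

The proofs of the Weihrauch nonreductions use only the continuity of the
functionals, so they hold relative to any oracle. They do not address Gill's
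conjecture \cite[\S6]{Gill} that $\Ind\E_2\not\leq_\rmc\SRT^2_\N$, where the
functionals may vary with the instance and the solution.

Our argument also does not recover Pauly's sharp bound
$\mathsf{C}_{k+1}\not\leq_\W\TT^1_k$. In passing to a cylinder where $X(I,S)$ is
dense, we may enumerate any finite set of numbers. That is harmless for $\CN$,
but not for choice on a finite set.

\begin{qu}
Is there a notion of largeness for sets of $\mathsf{C}_{k+1}$-instances with
which the proof of Theorem~\ref{thm:cn} gives the sharp bound?
\end{qu}

\end{document}
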